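# Integrability of Navier–Stokes flows in the half-space: an exact criterion, the sharp logarithmic moment, and the exceptional times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a finite-energy Navier–Stokes flow in $\mathbb R^n_+$, $n\ge2$, with integrable initial velocity to be integrable at a given time. The condition requires no weights, smallness or regularity. Under one logarithmic moment it reduces, for strong solutions and for three-dimensional suitable weak solutions, to the vanishing of the total horizontal momentum. The logarithm is optimal. We also determine the far field uniformly up to the boundary. For generic data of any size, the strong solution is integrable at most at isolated times, and every finite set of times occurs. These results strengthen the main theorems of Li, Wang and Xie.

## 1. Introduction

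### 1.1. Notation

Let $n\ge2$, $d=n-1$ and $H=\{x=(x',x_n):x_n>0\}$. We consider
$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial H}=0,\qquad u(0)=a .$$
A prime denotes the first $d$ components, and $\|\cdot\|_r$ is the norm of $L^r(H)$. The space $L^r_\sigma$ consists of the fields $a\in L^r(H)$ with $\int_H a\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(\mathbb R^n)$.

We write $\mathbb P$ for the Helmholtz projection and $S(t)$ for the Stokes semigroup. The semigroup is bounded analytic on $L^r_\sigma$ for $1<r<\infty$. On $L^1_\sigma$ we define it by Solonnikov's formula (2.3).

Fourier transforms and convolutions act on $x'$ only, and $k=|\xi|$. A subset of an interval is *discrete* if it has no accumulation point in that interval. We fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$.

Let $E$ be the fundamental solution of $-\Delta$ and $G_t$ the heat kernel in $\mathbb R^n$. Put
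$$g_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t},\qquad \Psi_t(z)=\int_z^\infty g_t .$$
For $c\in\mathbb R^d$ let $L_t(x)c=4\nabla(c\cdot\nabla')e^{t\Delta'}E(x)$. Thus
$$\widehat{L_t}(\xi,z)c=2(i\xi\cdot c)\Big(\frac{i\xi}{k},-1\Big)e^{-zk-tk^2},\qquad 
L_0(x)c=\frac{4}{|\mathbb S^{n-1}||x|^n}\Big(n\frac{x\otimes x}{|x|^2}-I\Big)(c,0). \tag{1.1}$$
In particular $|L_0(x)c|\asymp|c||x|^{-n}$ in every direction. Finally, set
$$m_t(y')=-\int_0^\infty\Psi_t(y_n)a'(y)\,dy_n+\int_0^t\!\!\int_0^\infty g_{t-s}(y_n)(u_nu')(y,s)\,dy_n\,ds,\qquad A(t)=\int_{\mathbb R^d}m_t . \tag{1.2}$$
The objects $L_t$ and $A(t)$ are the $\mathscr L$ and $\mathscr A$ of [LWX]. We have written $A$ in a form that needs no moments (see Remark 4.1).

### 1.2. Previous results

Desch, Hieber and Prüss [DHP] showed that the $L^1$ theory of the Stokes equations fails in $H$. Han treated the Navier–Stokes equations under a tangential parity condition [H1], extracted the non-integrable part of the nonlinear term [H2], and described the obstruction to integrability through the net force on the boundary [H3]. We follow the account of these papers in [LWX]. For the $L^1$ theory in bounded domains see [BG].

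The strongest results we know are those of Li, Wang and Xie [LWX, Theorems 1.1 and 1.2]. They assume throughout that $a,\ x_na,\ |x'|^2a_n\in L^1$. For the Stokes flow they prove
$$\|u(t)-L_tA(t)\|_1\le Ct^{-1/2}(1+t^{-1/2}),\qquad u(t)\in L^1\iff A(t)=0. \tag{1.3}$$
For strong Navier–Stokes solutions with $a\in L^n$ they prove (1.3) in three cases.

1. It holds globally if $|x|a\in L^1\cap L^2$, $(1+|x|)\nabla a\in L^2$ and, for $n\ge3$, $\|a\|_n$ is small. Under a further smallness condition, also needed when $n=2$, they get $u(t)\notin L^1$ for large $t$.
2. It holds for a short time if $|a|\le C(1+|x|)^{-\theta}$ with $\theta>n$. If $A(t)\neq0$, they get $|u|\ge c|x|^{-n}$ far out in a narrow cone about the $x_n$-axis.
3. With additional sign and vanishing conditions at the boundary, they get $A(t)\ne0$ for small $t$.

### 1.3. Classes of solutions

Let $a\in L^1_\sigma\cap L^2$. A **finite-energy solution** is a measurable, locally bounded map $u:[0,T^*)\to L^2_\sigma$ such that
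$$(u(t),\varphi)=(a,S(t)\varphi)+\int_0^t(u\otimes u,\nabla S(t-s)\varphi)\,ds \tag{1.4}$$
for all $t$ and all solenoidal $\varphi\in C_c^\infty(H)$. Every weakly continuous Leray–Hopf solution has this property, as one sees by testing with $S(t-s)\varphi$. We write
$$\eta(t)=t^{1/4}\|u(t)\|_{2n}.$$

For $a\in\mathcal X:=L^1_\sigma\cap L^n$, the **strong solution** is the unique maximal mild solution in $C((0,T^*);L^{2n}_\sigma)$ with $\eta(0+)=0$. We use the following standard facts [W, U, K, BM].

- We have $\|u(t)\|_2\le\|a\|_2$, and $u\in C([0,T^*);L^r)$ whenever $a\in L^r$ with $2\le r<\infty$.
- If $\|a\|_n$ is small, then $T^*=\infty$ and $\eta\le C\|a\|_n$.
- If $n=2$, then $T^*=\infty$ and $\|u(t)\|_2\to0$.

For $n=3$, a **suitable weak solution** is a global Leray–Hopf solution satisfying the strong energy inequality and
$$\int_H\phi^2|u(t)|^2\le\int_H\phi^2|u(s)|^2+\int_s^t\!\!\int_H\big[(|u|^2+2p)u-\nabla|u|^2\big]\cdot\nabla\phi^2 \tag{1.5}$$
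for a.e. $s>0$, all $t>s$ and all $\phi\in C_c^\infty(\mathbb R^3)$. One exists for every $a\in L^2_\sigma$ [FKS].

We call $u$ **eventually small** if $T^*=\infty$ and $\eta(t)\to0$ as $t\to\infty$. This holds for all strong solutions when $n=2$, for small strong solutions when $n\ge3$, and for all suitable weak solutions. Indeed, in each case $\|u(t_1)\|_n$ is arbitrarily small at suitable times $t_1$. In the second case this follows by interpolation, and in the third from $u\in L^4(0,\infty;L^3)$. After such a time, weak–strong uniqueness identifies $u$ with a small strong solution.

### 1.4. New results

**Theorem 1 (no weights).** *Let $u$ be any finite-energy solution with $a\in L^1_\sigma\cap L^2$, and let $0<t<T^*$. Put $\ell(t,s)=(t-s)^{-1/2}\log\frac{et}{t-s}$.*

*(a) With $C=C(n)$,*
$$\|u(t)-L_t*m_t\|_1\le C\int_H\min\Big\{1,\frac{x_n}{\sqrt t}\Big\}|a|\,dx+C\int_0^t\ell(t,s)\|u(s)\|_2^2\,ds .$$

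*(b) Let $\Delta_j$ be the homogeneous Littlewood–Paley blocks on $\mathbb R^d$. Then*
$$u(t)\in L^1\iff u_n(t)\in L^1\iff\sum_{j\le0}2^{-j}\|\Delta_j\operatorname{div}m_t\|_{L^1(\mathbb R^d)}<\infty .$$

*(c) Let $\gamma_n=\int_{\mathbb S^{n-1}\cap H}|L_0e_1|>0$. Then*
$$\lim_{R\to\infty}\frac1{\log R}\int_{H\cap\{|x|<R\}}|u(t)|=\gamma_n|A(t)|,\qquad \lim_{R\to\infty}\int_{\{0<x_n<R\}}u'(t)=2A(t).$$
*In particular, $A(t)\neq0$ always implies $u(t)\notin L^1$.*

*The same statements hold for $u=S(t)a$ with $a\in L^1_\sigma$, once the quadratic terms are deleted.*

Thus $2A(t)$ is the total horizontal momentum. The next theorem shows when this vector alone decides integrability.

**Theorem 2 (the sharp moment).** *Assume $\log(e+|x|)a\in L^1$. Let $u$ be either the strong solution with $a\in\mathcal X$, or, for $n=3$, a suitable weak solution with $\log(e+|x|)|a|^2\in L^1$.*

*(a) For every $T<T^*$ there is $C$ such that*
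$$\|u(t)-L_tA(t)\|_1\le C\log(1+t^{-1/2}),\qquad 0<t\le T. \tag{1.6}$$
*Hence, at every time $t\in(0,T^*)$, $u(t)\in L^1$ if and only if $A(t)=0$.*

*(b) If also $|x|a\in L^1$ and $u$ is eventually small, then (1.6) holds on $(0,\infty)$ with a single constant, and*
$$\lim_{t\to\infty}\sqrt{4\pi t}\,A(t)=\beta:=\int_Hx_na'\,dx+\int_0^\infty\!\!\int_Hu_nu'\,dx\,ds .$$
*If $\beta\ne0$, then for all large $t$ we have $u(t)\notin L^1$ and $\|u(t)-L_tA(t)\|_1\asymp t^{-1/2}$.*

*(c) The logarithmic moment cannot be weakened. Let $\omega\ge1$ be nondecreasing with $\omega(\rho)=o(\log\rho)$. There is a smooth bounded $a\in L^1_\sigma$ with $\omega(|x|)a\in L^1$ whose strong solution is global and has $A\equiv0$, although $u(t)\notin L^1$ for every $t>0$.*

The vector $\beta$ also governs the large-time $L^r$ profile found by Fujigaki and Miyakawa [FM].

**Theorem 3 (far field up to the boundary).** *Let $a\in L^1_\sigma\cap L^\infty$ satisfy $a(x)=o(|x|^{-n})$, and let $u$ be the strong solution. Put*
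$$A(t,z)=-\int_H\Psi_t(z+y_n)a'\,dy+\int_0^t\!\!\int_Hg_{t-s}(z+y_n)u_nu'\,dy\,ds .$$
*For every $t\in(0,T^*)$,*
$$u(x,t)=L_0(x)\big[A(t)-A(t,x_n)\big]+o(|x|^{-n})$$
*uniformly as $|x|\to\infty$ in $H$. If $A(t)\ne0$, then $|u(x,t)|\asymp|x|^{-n}$ on an entire half-space $\{x_n\ge h(t)\}$.*

**Theorem 4 (times of integrability).** *For $a\in\mathcal X$ let $u$ be the strong solution, write $A=A[a]$, and put $\mathcal T(a)=\{t\in(0,T^*):u(t)\in L^1\}$.*

*(a) The function $A[a]$ is real analytic on $(0,T^*)$. Hence $\mathcal T(a)$ is discrete unless $A[a]\equiv0$. If $\log(e+|x|)a\in L^1$, then $\mathcal T(a)$ is either discrete or all of $(0,T^*)$.*

*(b) The set $\{a:A[a]\not\equiv0\}$ is open and dense in $\mathcal X$. If $\bar a(z)=\int_{\mathbb R^d}a'(x',z)\,dx'$ is not zero a.e., this set contains $\lambda a$ for all $\lambda$ outside a discrete subset of $\mathbb R$.*

*(c) Suppose $|x|a\in L^1$ and $\int_Hx_na'\ne0$. Let $J\ni0$ be an open interval of amplitudes $\lambda$ for which the strong solution with datum $\lambda a$ is eventually small. For $n=2$ one may take $J=\mathbb R$. For all $\lambda$ outside a discrete subset of $J$, that solution is non-integrable at all large times.*

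*(d) Every finite subset of $(0,\infty)$ equals $\mathcal T(a)$ for some smooth, rapidly decreasing $a$ with $T^*=\infty$.*

**Comparison with [LWX].** Theorem 1 has no counterpart there. Theorem 2(a) contains (1.3) in all three cases of §1.2. It replaces the weighted hypotheses by one optimal condition, holds on the whole lifespan, and covers large three-dimensional data for all time. Theorem 3 replaces the narrow cone by a half-space and identifies the boundary layer. Theorem 4 proves non-integrability without smallness.

We do not revisit the second-order Stokes expansion of [LWX] or their explicit short-time test in case 3. Theorem 4(a) does extend the conclusion of that test to the whole lifespan, apart from a discrete set.

## 2. The kernels

**Lemma 2.1.** *Let $P$ be smooth on $\mathbb R^d\setminus\{0\}$ and positively homogeneous of integer degree $l\ge1$. For $z,t\ge0$, not both zero,*
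$$\big|\mathcal F^{-1}[Pe^{-zk-tk^2}](x')\big|\le C(|x'|+z+\sqrt t)^{-d-l}.$$

*Proof.* By scaling we may assume $z+\sqrt t=1$. Then $zk+tk^2\ge k-\frac14$, so $|\partial^\alpha(Pe^{-zk-tk^2})|\le C_\alpha k^{l-|\alpha|}e^{-k/2}$. After integration by parts, the dyadic piece $k\sim2^j$ contributes at most $C2^{j(d+l)}e^{-c2^j}(1+2^j|x'|)^{-d-l-1}$. Sum over $j\in\mathbb Z$. ∎

In particular,
$$|\partial_t^i\nabla^jL_t(x)|\le C(|x|+\sqrt t)^{-n-j-2i}. \tag{2.1}$$
Integrating gives, for $0<\tau\le t$,
$$\begin{gathered}\|L_t(\cdot,z)\|_{L^1(\mathbb R^d)}\le \frac C{z+\sqrt t},\qquad \|L_t-L_\tau\|_1\le C\log\frac t\tau,\\ \|L_t(\cdot-(y',0))-L_t\|_1\le C\log\Big(1+\frac{|y'|}{\sqrt t}\Big).\end{gathered} \tag{2.2}$$
For the last bound, integrate $\min\{(z+\sqrt t)^{-1},|y'|(z+\sqrt t)^{-2}\}$ over $z>0$.

Solonnikov's formula [S], also recalled in [LWX, §2], states that $S(t)a=\int_H\mathcal G_t(\cdot,y)a(y)\,dy$ for solenoidal $a$, where
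$$\mathcal G_t(x,y)c=[G_t(x-y)-G_t(x-y^*)]c-\int_0^{x_n}g_t(\zeta+y_n)L_t(x'-y',x_n-\zeta)c'\,d\zeta \tag{2.3}$$
and $y^*=(y',-y_n)$.

The next proposition is a pointwise version of Han's extraction of the non-integrable term [H2]. The splitting of $\mathbb P\operatorname{div}$ follows the approach of [S] and [MMP]. For a symmetric matrix $F$ write $F^\flat=(F_{1n},\dots,F_{dn})$.

**Proposition 2.2.** *On symmetric tensors $F\in C_c^\infty(H)$, the operator $-S(t)\mathbb P\operatorname{div}$ has a kernel $\mathcal K_t(x,y)$. Put $D=|x-y|+\sqrt t$ and $\Lambda=L_t(x'-y',x_n)$. Then*
$$\mathcal G_t(x,y)c=-[\Psi_t(y_n)-\Psi_t(x_n+y_n)]\Lambda c'+O(\sqrt t\,D^{-n-1})|c|, \tag{2.4}$$
$$\partial_{y_n}\mathcal G_t(x,y)c=[g_t(y_n)-g_t(x_n+y_n)]\Lambda c'+O(D^{-n-1})|c|, \tag{2.5}$$
$$\mathcal K_t(x,y)F=[g_t(y_n)-g_t(x_n+y_n)]\Lambda F^\flat+O(D^{-n-1})|F|. \tag{2.6}$$

*Proof.* We repeatedly use the elementary implication
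$$Q\ge\sqrt t,\quad \rho\ge0,\quad D\le Q+\rho\quad\Longrightarrow\quad Q^{-1}\le(1+\rho/\sqrt t)D^{-1}. \tag{2.7}$$
In each application, a Gaussian in $\rho$ absorbs the powers of $1+\rho/\sqrt t$.

The heat kernels in (2.3) satisfy the stated error bounds. For $0\le\theta\le\zeta\le x_n$, apply (2.7) with $Q=|x'-y'|+x_n-\theta+\sqrt t$ and $\rho=\zeta+y_n$. With (2.1) and the mean value theorem, this gives
$$|L_t(x'-y',x_n-\zeta)-\Lambda|\le C\zeta\Big(1+\frac{\zeta+y_n}{\sqrt t}\Big)^{n+1}D^{-n-1}.$$
Integrating against $g_t(\zeta+y_n)$ gives (2.4), and integrating against its derivative gives (2.5). The same use of (2.7) shows that $|\nabla_{y'}\mathcal G_t|\le CD^{-n-1}$.

For (2.6), let the indices $j,l$ be summed from $1$ to $d$. We have
$$f:=-\mathbb P\operatorname{div}F=-\operatorname{div}F+\nabla F_{nn}-\nabla\pi,$$
where $\pi$ solves
$$-\Delta\pi=\partial_j\partial_lF_{jl}+2\partial_j\partial_nF_{jn}-\Delta'F_{nn},\qquad \partial_n\pi|_{\partial H}=0.$$
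The Neumann Green function and one integration by parts give
$$\begin{aligned}\hat\pi(\xi,z)={}&\int_0^\infty\frac{e^{-k|z-y_n|}+e^{-k(z+y_n)}}{2k}\,(k^2\hat F_{nn}-\xi_j\xi_l\hat F_{jl})\,dy_n\\&-\int_0^\infty\big(\operatorname{sgn}(z-y_n)e^{-k|z-y_n|}-e^{-k(z+y_n)}\big)\,i\xi_j\hat F_{jn}\,dy_n .\end{aligned}$$
When we differentiate in $z$, the sign function produces only a tangential derivative of $F$. Therefore
$$f=-\partial_n(F^\flat,0)+\partial_j(B_jF)+f_1,$$
where the $B_j$ are constant linear maps and
$$\hat f_1(\xi,z)=\int_0^\infty\big[P_{\operatorname{sgn}(z-y_n)}(\xi)e^{-k|z-y_n|}+P_0(\xi)e^{-k(z+y_n)}\big]\hat F(\xi,y_n)\,dy_n .$$
The symbols $P_\pm$ and $P_0$ are smooth off the origin and homogeneous of degree $2$.

Apply (2.3) to $f$ and integrate by parts in the first two terms. Their kernels are $\partial_{y_n}\mathcal G_t\,(F^\flat,0)$ and $O(D^{-n-1})|F|$. By Lemma 2.1, the kernel coming from $f_1$ is bounded by a constant times
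$$\int_0^\infty\frac{g_t(x_n-z)\,dz}{(|x'-y'|+|z-y_n|+\sqrt t)^{n+1}}+\int_0^{x_n}\!\!\int_0^\infty\frac{g_t(\zeta+z)\,dz\,d\zeta}{(|x'-y'|+x_n-\zeta+|z-y_n|+\sqrt t)^{n+2}} .$$
Use (2.7) with $\rho=|x_n-z|$ in the first integral and $\rho=\zeta+z$ in the second. The sum is at most $CD^{-n-1}+C\sqrt t\,D^{-n-2}\le CD^{-n-1}$. Now (2.5) gives (2.6). ∎

Using (2.7) with $\rho=y_n$, and then (2.2), we deduce
$$\begin{gathered}|\mathcal G_t|+\sqrt t\,|\partial_{y_n}\mathcal G_t|+\sqrt t\,|\mathcal K_t|\le CD^{-n},\\ \sup_x\int_H\big(|\mathcal G_t|+\sqrt t\,|\mathcal K_t|\big)\,dy\le C.\end{gathered} \tag{2.8}$$
We use the same letters for the integral operators. By Young's inequality,
$$\|\mathcal G_t\|_{L^r\to L^p}+\sqrt t\,\|\mathcal K_t\|_{L^r\to L^p}\le Ct^{-\frac n2(\frac1r-\frac1p)},\qquad1\le r<p\le\infty. \tag{2.9}$$
From now on,
$$q=\frac{2n}{2n-1},\qquad \kappa=\frac n2+\frac14 .$$
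The operator $\mathcal K_t$ has norm $O(t^{-3/4})$ from $L^1$ to $L^q$ and from $L^n$ to $L^{2n}$. It has norm $O(t^{-\kappa})$ from $L^1$ to $L^{2n}$.

**Lemma 2.3.** *Every finite-energy solution satisfies, for every $t\in(0,T^*)$,*
$$u(t)=\mathcal G_ta+\int_0^t\mathcal K_{t-s}(u\otimes u)(s)\,ds. \tag{2.10}$$

*Proof.* By density, every symmetric $F\in L^1$ satisfies $\mathcal K_\tau F\in L^q_\sigma$ and $(\mathcal K_\tau F,\varphi)=(F,\nabla S(\tau)\varphi)$. By (1.4), the difference of the two sides of (2.10) is a curl-free element of $L^2_\sigma+L^q_\sigma$. It is therefore the gradient of a harmonic function with zero Neumann data. Even reflection produces a harmonic field in $(L^2+L^q)(\mathbb R^n)$, which must vanish. ∎

## 3. Proof of Theorem 1

**(a)** Let $b=\int_0^\infty a'\,dy_n$. Test the solenoidal condition with $e^{-i\xi\cdot y'}\chi(y_n/R)$ and let $R\to\infty$. This gives $\xi\cdot\hat b=0$, and hence $\hat b(0)=0$ by continuity. By (1.1) and (2.3),
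$$\int_Ha'=0,\qquad L_t*b=0,\qquad\int_H\mathcal G_t(x,(y',0))a(y)\,dy=0. \tag{3.1}$$

Put $\mathcal R_t(x,y)c=\mathcal G_t(x,y)c+\Psi_t(y_n)L_t(x'-y',x_n)c'$. By (2.2), (2.4) and (2.5),
$$\|\mathcal R_t(\cdot,y)\|_1\le C,\qquad\|\partial_{y_n}\mathcal R_t(\cdot,y)\|_1\le Ct^{-1/2}.$$
By (3.1), we may subtract $\mathcal R_t(x,(y',0))$ from the kernel without changing $\int\mathcal R_t(x,y)a(y)\,dy$. The $L^1$ norm of this function is therefore at most $C\int\min\{1,y_n/\sqrt t\}|a|$.

For the nonlinear term, (2.2) and (2.6) give
$$\big\|\mathcal K_{t-s}(\cdot,y)F-g_{t-s}(y_n)L_t(\cdot-(y',0))F^\flat\big\|_1\le C\ell(t,s)|F| .$$
Inserting both bounds in (2.10) proves (a).

**(b)** By (a), we may replace $u(t)$ by $V=L_t*m_t$. Let $f=\operatorname{div}m_t$, so that
$$\hat V=2(i\xi/k,-1)e^{-zk-tk^2}\hat f.$$
Rescaling this multiplier to the unit annulus gives
$$\|\Delta_jV(\cdot,z)\|_{L^1(\mathbb R^d)}\le Ce^{-c2^j(z+\sqrt t)}\|\Delta_jf\|_{L^1(\mathbb R^d)}.$$
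Integrate in $z$ and sum in $j$. The terms with $j>0$ are always summable, because $\|\Delta_jf\|_{L^1}\le C2^j\|m_t\|_{L^1}$. Thus convergence of the series implies $V\in L^1$, and so $V_n\in L^1$.

Conversely, let $\varphi(2^{-j}\xi)$ be the symbol of $\Delta_j$. For $j\le0$ and $2^{-j}\le z\le2^{1-j}$, the same rescaling shows that the inverse Fourier transform of $\varphi(2^{-j}\xi)e^{zk+tk^2}$ has $L^1$ norm at most $C_t$. Hence
$$2^{-j}\|\Delta_jf\|_{L^1(\mathbb R^d)}\le C_t\int_{2^{-j}}^{2^{1-j}}\|V_n(\cdot,z)\|_{L^1(\mathbb R^d)}\,dz .$$
Summing over $j\le0$ proves (b).

**(c)** For every $m\in L^1(\mathbb R^d;\mathbb R^d)$, (2.2) gives
$$\int_{\{0<x_n<R\}}|L_t*m|\le C\log(1+R/\sqrt t)\,\|m\|_{L^1}. \tag{3.2}$$
We claim that
$$\lim_{R\to\infty}\frac1{\log R}\int_{H\cap\{|x|<R\}}|L_t*m|=\gamma_n\Big|\int m\Big|. \tag{3.3}$$
If $m$ has compact support, then $L_t*m-L_t\int m\in L^1$ by (2.2), and $L_t-L_0=O(t|x|^{-n-2})$ by (2.1). So (3.3) follows from the homogeneity and horizontal rotation invariance of $L_0$. The general case follows by density and (3.2). Together with (a), this proves the first limit.

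Let $r=u(t)-V\in L^1$. By (3.2), $u(t)$ is integrable on every slab, so we may test its solenoidal condition with $\phi=e^{-i\xi\cdot x'}\chi(x_n/R)$. Since $\operatorname{div}V=0$,
$$\int_HV\cdot\nabla\phi=-\hat V_n(\xi,0)=2e^{-tk^2}\,i\xi\cdot\hat m_t(\xi).$$
Letting $R\to\infty$ gives
$$\xi\cdot\int_He^{-i\xi\cdot x'}r'\,dx=2e^{-tk^2}\,\xi\cdot\hat m_t(\xi).$$
Divide by $k$ and let $\xi\to0$ along each ray. We obtain $\int_Hr'=2A(t)$. Since $\hat V(0,z)=0$, the second limit follows.

The Stokes case is the same argument without the quadratic terms. ∎

## 4. Proof of Theorem 2

Write $\mathcal E_w(s)=\int_Hw|u(s)|^2$ and $w_T(x)=\log(e+|x|/\sqrt T)$. Theorem 1(a) and the last bound in (2.2) give
$$\|u(t)-L_tA(t)\|_1\le C\int_H\log\Big(1+\frac{|x|}{\sqrt t}\Big)|a|\,dx+C\int_0^t\ell(t,s)\,\mathcal E_{w_t}(s)\,ds. \tag{4.1}$$
For the Stokes flow the last term is absent, so a logarithmic moment suffices there too.

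**Remark 4.1.** For the Stokes flow, the horizontal moment may instead be placed on $a_n$. Suppose $|x'|a_n\in L^1$. Testing with $\phi(y')\Psi_t(y_n)$ shows that
$$f=\operatorname{div}m_t=\int_0^\infty g_t(y_n)a_n\,dy_n.$$
From $\hat f=i\xi\cdot\hat m_t$ we get $\int f=0$ and $A(t)=-\int y'f$, which is the expression used in [LWX]. Taylor's formula for $e^{-i\xi\cdot y'}$ gives
$$L_t*m_t=-\int_{\mathbb R^d}\int_0^1L_t(x'-\theta y',x_n)\,y'f(y')\,d\theta\,dy'.$$
Hence, by Theorem 1(a) and (2.2),
$$\|S(t)a-L_tA(t)\|_1\le Ct^{-1/2}\int_H\Big[x_n|a|+|x'|\log\Big(1+\frac{|x'|}{\sqrt t}\Big)|a_n|\Big]dx .$$
This contains the Stokes estimate (1.3).

### 4.1. Weighted energy of strong solutions

Suppose that a weight $w>0$ satisfies
$$w(x)\le C_0(1+|x-y|/\sqrt T)^{1/4}w(y). \tag{4.2}$$
The weight $w_T$ does so with an absolute constant $C_0$, and the property passes to $\min\{w,N\}$. Put $Y_w(t)=t^{1/4}\|wu(t)\|_q$.

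Since $(n-\frac14)q>n$, the function $(1+|x|/\sqrt\tau)^{1/4}(|x|+\sqrt\tau)^{-n}$ has $L^q(\mathbb R^n)$ norm $C\tau^{-1/4}$. Thus (2.8), (2.10) and Hölder's inequality show that every finite-energy solution satisfies, for $t\le T$,
$$Y_w(t)\le C\|wa\|_1+Ct^{1/4}\int_0^t(t-s)^{-3/4}\mathcal E_w(s)\,ds,\qquad\mathcal E_w(s)\le s^{-1/2}\eta(s)Y_w(s). \tag{4.3}$$
Here $C=C(n,C_0)$. Note also that $t^{1/4}\int_0^t(t-s)^{-3/4}s^{-1/2}ds$ is a constant.

Let $u$ be strong and $T<T^*$. If $w$ is bounded, the first inequality shows that $Y_w$ is bounded on $(0,T]$. Since $\eta(0+)=0$, the integral term can be absorbed on an interval $(0,\delta]$. On $[\delta,T]$ we apply the singular Gronwall inequality. For unbounded $w$, apply this to $\min\{w,N\}$ and let $N\to\infty$. We obtain
$$Y_w(t)+t^{1/2}\mathcal E_w(t)\le C(u,T,C_0)\|wa\|_1,\qquad0<t\le T. \tag{4.4}$$

### 4.2. Weighted energy of suitable weak solutions

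Let $n=3$ and $T<\infty$. Up to a function of time, which does not affect (1.5), write $p=p_1+p_2$. Here $p_1$ is the pressure of $v=S(t)a$. The pressure $p_2$ belongs to the Stokes problem with zero datum and force $-u\cdot\nabla u$.

The energy bounds give $u\cdot\nabla u\in L^{5/3}(0,T;L^{15/14})$. Maximal regularity in the half-space [GS] puts $\nabla p_2$ in the same space. By Sobolev's inequality we may take $p_2\in L^{5/3}(H\times(0,T))$.

For $t>0$, the function $p_1$ is harmonic and $\nabla p_1\in L^2$. On $\partial H$ we have $\partial_3p_1=\partial_3^2v_3=-\operatorname{div}'\partial_3v'$. Hence we may take
$$\hat p_1=e^{-kz}\,\frac{i\xi}k\cdot\partial_3\hat v'(\xi,0).$$
The trace inequality and the standard bounds $\|\nabla^jv\|_2\le Ct^{-j/2}\|a\|_2$ for $j=1,2$ give
$$\|(1+x_3)^{-1}p_1(t)\|_2\le\|\partial_3v(t)\|_{L^2(\partial H)}\le Ct^{-3/4}\|a\|_2 .$$

Let $w=\log(e+|x|^2)$ and use $\phi=\sqrt w\,\chi(w/N)$ in (1.5). Then $\phi^2\le w$ and $|\nabla\phi^2|\le C(1+|x|)^{-1}$, uniformly in $N$. The energy bounds give $u\nabla u\in L^1$ and $u\in L^{5/2}\cap L^3$ on $H\times(0,T)$. So the double integral in (1.5) is bounded independently of $N$ and of $s<t\le T$.

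Let $s\to0$, using $u(s)\to a$ in $L^2$, and then let $N\to\infty$. This proves that $\mathcal E_{w_1}$ is bounded on $(0,T]$.

### 4.3. Proof of (a)

In both cases we have shown that $\mathcal E_{w_1}(s)\le Cs^{-1/2}$ on $(0,T]$. Moreover $w_t\le C\log(e+t^{-1/2})w_1$, and $\int_0^t\ell(t,s)s^{-1/2}ds$ is a constant. Thus (4.1) gives (1.6).

If $A(t)=0$, then $u(t)\in L^1$ by (1.6). The converse is in Theorem 1(c).

### 4.4. Proof of (b)

Choose $t_0\ge1$ so that $\sup_{s\ge t_0}\eta(s)$ is small in terms of $n$. Let $T\ge t_0$ and apply (4.3) with $w=\min\{w_T,N\}$. For $s\le t_0$ use $\mathcal E_w\le\mathcal E_{w_1}\le Cs^{-1/2}$, and absorb the contribution of $s\ge t_0$. Letting $N\to\infty$, we get
$$Y_{w_T}(s)\le C\quad(0<s\le T),\qquad\mathcal E_{w_T}(s)\le Cs^{-1/4}\|u(s)\|_{2n}\quad(t_0\le s\le T), \tag{4.5}$$
with $C$ independent of $T$.

By (3.1) and the bound on $\partial_{y_n}\mathcal G_t$ in (2.8),
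$$\|S(t)a\|_{2n}\le Ct^{-\kappa}\|x_na\|_1. \tag{4.6}$$
Put $Z(t)=t^\kappa\|u(t)\|_{2n}$ and $I(t)=1+\int_0^t\|u\|_2^2\,ds$. Splitting (2.10) at $t/2$ gives, for $t\ge2t_0$,
$$Z(t)\le CI(t)+C(n)\sup_{[t/2,t]}\eta\ \sup_{[t/2,t]}Z\le CI(t)+\tfrac12\sup_{[t_0,t]}Z .$$
Since $Z$ is locally bounded on $[t_0,\infty)$ and $I$ is nondecreasing, $Z\le CI$ there. Now (4.5) gives $dI/dt\le Ct^{-(n+1)/2}I$. Hence $I$ is bounded, and
$$\|u(s)\|_{2n}\le Cs^{-\kappa}\quad(s\ge t_0),\qquad\mathcal E_{w_T}(s)\le Cs^{-1/2}(1+s)^{-n/2}\quad(0<s\le T). \tag{4.7}$$
Take $T=t\ge t_0$ and split the time integral in (4.1) at $t/2$. The right side of (4.1) is at most $Ct^{-1/2}+Ct^{-n/2}$. This proves (1.6) on $(0,\infty)$.

Since $\int a'=0$, the linear part of $A(t)$ equals $\int_H\big(\int_0^{y_n}g_t\big)a'\,dy$. Multiplied by $\sqrt{4\pi t}$, it tends to $\int_Hy_na'$ by dominated convergence.

In the nonlinear part of $\sqrt{4\pi t}\,A(t)$, the range $s>t/2$ contributes $O(t^{(1-n)/2})$ by (4.7). The range $s<t/2$ tends to $\int_0^\infty\!\int_Hu_nu'$ by dominated convergence.

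Finally, Theorem 1(c) and $\widehat{L_t}(0,z)=0$ give $\|u(t)-L_tA(t)\|_1\ge2|A(t)|$. This proves (b).

### 4.5. Proof of (c)

Take a nonzero $\psi\ge0$ in $C_c^\infty(H\cap\{|x|<1\})$, even in each of $x_1,\dots,x_d$. Let
$$b=(\partial_n\psi,0,\dots,0,-\partial_1\psi).$$
Choose $R_1\ge10$ and $R_j\ge10R_{j-1}$ successively so large that $\varepsilon_j=j/\log R_j$ satisfies
$$\varepsilon_j\,\omega(R_j+1)\le2^{-j},$$
and, for $j\ge2$,
$$\varepsilon_j\le\varepsilon_{j-1}/2,\qquad(R_{j-1}/R_j)^{1/4}\le\varepsilon_j .$$
Set
$$a(x)=\delta\sum_{j\ge1}\varepsilon_j\,[\,b(x-R_je_1)-b(x+R_je_1)\,].$$
Then $\omega(|x|)a\in L^1$, and the strong solution is global for small $\delta>0$.

For each $i\le d$, the field $a$ is equivariant under the reflection $x_i\mapsto-x_i$. By uniqueness, so is $u$. Thus $a_i$ and $u_nu_i$ are odd in $x_i$, and $A\equiv0$.

Fix $t>0$. The weights $W_j=\min\{1,(1+|x|)/R_j\}^{1/4}$ satisfy (4.2) with $T=t$, uniformly in $j$. Our choices give $\|W_ja\|_1\le C\varepsilon_j$.

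Let $\Omega_j=\{y':|y'-R_je_1|<R_j/2\}$, and note that $W_j\ge2^{-1/4}$ above $\Omega_j$. By (4.4), the nonlinear part of $m_t$ has $L^1(\Omega_j)$ norm at most
$$C\int_0^t(t-s)^{-1/2}\|W_ju\|_q\|W_ju\|_{2n}\,ds\le C\varepsilon_j\int_0^t(t-s)^{-1/2}s^{-1/4}\|W_ju\|_{2n}\,ds=o(\varepsilon_j).$$
The last step is dominated convergence, since $W_j\to0$ pointwise and $\|u(s)\|_{2n}\le Cs^{-1/4}$.

On $\Omega_j$, the linear part of $m_t$ is $\delta\varepsilon_j\nu(\cdot-R_je_1)$, where $\nu=-\int_0^\infty\Psi_tb'\,dy_n$. Its integral satisfies
$$\Big|\int\nu\Big|=\int_Hg_t(y_n)\psi\,dy>0.$$
By (2.1), the part of $m_t$ outside $\Omega_j$ contributes at most $C\|m_t\|_{L^1}$ to the integral of $|L_t*m_t|$ over $H\cap B(R_je_1,R_j/4)$. Therefore (3.2) and (3.3) give
$$\int_{H\cap B(R_je_1,R_j/4)}|L_t*m_t|\ge\Big(\delta\gamma_n\Big|\int\nu\Big|-o(1)\Big)\varepsilon_j\log R_j-C .$$
Since $\varepsilon_j\log R_j=j$, the right side tends to infinity. By Theorem 1(a), $u(t)\notin L^1$. ∎

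## 5. Proof of Theorem 3

Fix $t<T^*$. Since $u\in C([0,t];L^{4n})$, (2.8)–(2.10) show that $u$ is bounded on $H\times(0,t]$. Put
$$N(R)=\sup_{0<s\le t}\|u(s)\|_{L^\infty(|x|>R)}.$$
For $|x|>2R$, split the integrals in (2.10) at $|y|=R$. By (2.8), the linear term and the nonlinear term over $|y|<R$ are $O(R^{-n})$. The remaining term can be estimated by (2.9) or by (2.8), so
$$N(2R)\le CR^{-n}+C\min\Big\{\sup_{s\le t}\|u(s)\|^2_{L^{4n}(|y|>R)},\ N(R)^2\Big\}.$$
The trajectory $u([0,t])$ is compact in $L^{4n}$, so the first alternative gives $N(R)\to0$. For large $R$, the second then gives $(2R)^nN(2R)\le C+\frac12R^nN(R)$. Hence $N(R)\le CR^{-n}$.

Now split (2.10) at $|y|=|x|/2$. By (2.8), the outer region contributes at most
$$C\sup_{|y|>|x|/2}|a|+CN(|x|/2)^2=o(|x|^{-n}).$$
In the inner region, the errors in (2.4) and (2.6) contribute $O(|x|^{-n-1})$. There, for $\tau\le t$, (2.1) also gives
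$$|x|^n\,|L_\tau(x'-y',x_n)-L_0(x)|\le C\big(|y|/|x|+t/|x|^2\big).$$
The measures $|a|\,dy$ and $(t-s)^{-1/2}|u|^2\,dy\,ds$ are finite. By dominated convergence, we may therefore replace $L_\tau(x'-y',x_n)$ by $L_0(x)$ and extend the integrals to all of $H$, with a uniform error $o(|x|^{-n})$. This is the stated expansion.

The last assertion follows from (1.1), since $A(t,z)\to0$ as $z\to\infty$. ∎

## 6. Proof of Theorem 4

### 6.1. Analytic dependence

We use the implicit function theorem with a time-scaling parameter, as in Angenent [An].

For $0<T\le\infty$, let $X_T$ be the Banach space of continuous maps $v$ from $(0,T]\cap\mathbb R$ to $L^q_\sigma\cap L^{2n}$ such that $s^{1/4}\|v(s)\|_{2n}\to0$ as $s\to0$ and
$$\|v\|_{X_T}=\sup_s\ s^{1/4}\big(\|v(s)\|_q+(1+s)^{n/2}\|v(s)\|_{2n}\big)<\infty .$$
By Hölder's inequality,
$$\|v(s)\|_2^2\le s^{-1/2}(1+s)^{-n/2}\|v\|_{X_T}^2. \tag{6.1}$$
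For $T<\infty$ we take data in $\mathcal X$. For $T=\infty$ we take data in $\mathcal X_1=\{a\in\mathcal X:|x|a\in L^1\}$ with its natural norm. In both cases, $a\mapsto S(\cdot)a$ is bounded into $X_T$ by (2.9) and (4.6).

By (4.4), the strong solution belongs to $X_T$ for $T<T^*$. If $a\in\mathcal X_1$ and the solution is eventually small, it belongs to $X_\infty$ by (4.5) and (4.7).

For $\mu$ near $1$, define
$$\mathcal B_\mu(u,v)(t)=\frac\mu2\int_0^t\mathcal K_{\mu(t-s)}(u\otimes v+v\otimes u)\,ds .$$
The function $v(s)=u(\mu s)$ solves
$$v=S(\mu\,\cdot)a+\mathcal B_\mu(v,v). \tag{6.2}$$

*Boundedness.* We have $\|\mathcal B_1(u,v)\|_{X_T}\le CM(u)\|v\|_{X_T}$, where
$$M(u)=\sup_tt^{1/4}\int_0^t(t-s)^{-3/4}s^{-1/4}\|u\|_{2n}\,ds+\int_0^Ts^{-1/4}\|u\|_{2n}\,ds\le C\|u\|_{X_T}.$$
For the $L^q$ norm, use the $L^1\to L^q$ bound on $\mathcal K$. For the $L^{2n}$ norm, use the $L^1\to L^{2n}$ bound when $t\ge1$ and $s<t/2$, and the $L^n\to L^{2n}$ bound otherwise.

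*Analyticity in $\mu$.* On $L^q_\sigma$ and $L^{2n}_\sigma$, bounded analyticity of the semigroup gives
$$S\big((\mu-\tfrac12)\tau\big)=\sum_{j\ge0}(\mu-1)^jU_j(\tau),\qquad\sup_{\tau>0}\|U_j(\tau)\|\le C^{j+1}.$$
Composing with $S(\tau/2)$ and $\mathcal K_{\tau/2}$ gives power series for $S(\mu\tau)$ and $\mathcal K_{\mu\tau}$. The preceding estimates apply term by term. So the right side of (6.2) is analytic in $(a,\mu,v)$ for $\mu$ near $1$.

*Invertibility of the linearization.* Let $u\in X_T$. The number $M(1_Iu)$ is small in each of the following cases:

- $I=(0,\delta)$ with $\delta$ small;
- $I=(T_0,\infty)$ with $T_0$ large;
- $I$ is a sufficiently short subinterval of $[\delta,T_0]$.

Hence we can divide $(0,T)$ into consecutive intervals $I_1,\dots,I_N$ so that each operator $Q_i=2\mathcal B_1(1_{I_i}u,\cdot)$ has norm at most $\frac12$. The function $Q_jv$ vanishes before $I_j$, so $Q_iQ_j=0$ for $i<j$. Therefore
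$$\mathrm{Id}-2\mathcal B_1(u,\cdot)=(\mathrm{Id}-Q_1)\cdots(\mathrm{Id}-Q_N)$$
is invertible.

The analytic implicit function theorem now solves (6.2) near $(a,1,u)$. By uniqueness, its solutions are the rescaled strong solutions. In particular, $T^*$ is lower semicontinuous on $\mathcal X$.

For finite $T$ we have
$$A[a](\mu T)=-\int_H\Psi_{\mu T}(y_n)a'\,dy+\mu\int_0^T\!\!\int_Hg_{\mu(T-s)}(y_n)\,v_nv'\,dy\,ds .$$
The functions $\Psi_{\mu T}$ and $\sqrt\tau\,g_{\mu\tau}$ are holomorphic and uniformly bounded for complex $\mu$ near $1$. With (6.1), this shows that $A[a](t)$ is jointly analytic on the open set $\{(a,t):0<t<T^*(a)\}$.

The case $T=\infty$ shows that the data in $\mathcal X_1$ with eventually small strong solutions form an open set, and that $\beta[a]$ is analytic there. It also shows that $\|u\|_{X_\infty}\le C\|a\|_{\mathcal X_1}$ for small $a$.

### 6.2. Proof of (a), (b) and (c)

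Part (a) follows from §6.1, Theorem 1(c) and Theorem 2(a).

In (b), openness follows from continuity of $A[a](t)$. Suppose $\bar a\not\equiv0$, and put $\theta(z)=\int_0^z\bar a$. Integrating by parts, the linear part of $A[a]$ is
$$A^0[a](t)=-\int_0^\infty g_t(z)\theta(z)\,dz. \tag{6.3}$$
Up to a nonzero factor, this is the Laplace transform of $r^{-1/2}\theta(\sqrt r)$ evaluated at $1/(4t)$. It therefore cannot vanish on an interval.

Fix $\lambda_0>0$. By lower semicontinuity, $T^*(\lambda a)$ is bounded below by a positive number for $|\lambda|\le\lambda_0$. Choose $t$ below this bound with $A^0[a](t)\ne0$. The function $\lambda\mapsto A[\lambda a](t)$ is analytic near $[-\lambda_0,\lambda_0]$, and its derivative at $0$ is $A^0[a](t)$. It thus has only finitely many zeros in that interval.

This proves the statement about amplitudes. The data with $\bar a\equiv0$ form a proper closed subspace of $\mathcal X$, so density follows by taking $\lambda$ close to $1$.

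For (c), the function $\lambda\mapsto\beta[\lambda a]$ is analytic on $J$, and its derivative at $0$ is $\int x_na'\ne0$. Its zeros are therefore discrete, and Theorem 2(b) applies.

### 6.3. Proof of (d)

The construction is in the spirit of Brandolese's concentration–diffusion examples in the whole space [B].

Let the prescribed times be $t_1,\dots,t_N$. Put $\sigma=t/(1+t)$ and $\sigma_i=t_i/(1+t_i)$. For a polynomial $Q$ of degree at most $N$, let
$$\psi=\pi^{-d/2}e^{-|x'|^2}\,x_nQ(x_n^2)e^{-x_n^2/4},\qquad a=(\partial_n\psi,0,\dots,0,-\partial_1\psi)\in\mathcal X_1 .$$
By reflection symmetry, $A_j\equiv0$ for $2\le j\le d$. A direct computation gives
$$\int_0^\infty g_t(z)z^{2i+1}e^{-z^2/4}\,dz=c_i\frac{\sqrt t}{1+t}\,\sigma^i,\qquad c_i>0.$$
By (6.3), for each $\rho\in\mathbb R^N$ there is such a datum $a_\rho$, depending polynomially on $\rho$, with
$$A^0_1[a_\rho](t)=\frac{\sqrt t}{1+t}P_\rho(\sigma),\qquad P_\rho(\sigma)=\prod_{i=1}^N(\sigma-\rho_i).$$

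Let $\rho$ be near $\rho^0=(\sigma_1,\dots,\sigma_N)$, and let $\varepsilon$ be small. The solution with datum $\varepsilon a_\rho$ is global. By (6.1) and the energy inequality, $\|u(s)\|_2^2\le C\varepsilon^2(1+s)^{-3/2}$. Moreover,
$$\int_0^t(t-s)^{-1/2}(1+s)^{-3/2}ds=\frac{2\sqrt t}{1+t}.$$
Hence the function
$$\Phi(\varepsilon,\rho,\sigma)=\frac{1+t}{\varepsilon\sqrt t}\,A_1[\varepsilon a_\rho](t)$$
satisfies $|\Phi-P_\rho|\le C|\varepsilon|$ uniformly for $0<\sigma<1$. By §6.1, it extends analytically to $\varepsilon=0$.

At $\rho^0$, the Jacobian of $\rho\mapsto(P_\rho(\sigma_i))_i$ is diagonal and invertible. So there is $\rho(\varepsilon)\to\rho^0$ with $\Phi(\varepsilon,\rho(\varepsilon),\sigma_i)=0$ for all $i$. If $N=0$, this step is not needed.

As $\varepsilon\to0$, the functions $\Phi(\varepsilon,\rho(\varepsilon),\cdot)$ converge to $P_{\rho^0}$ uniformly on $(0,1)$ and in $C^1$ on compact subsets. The only zeros of $P_{\rho^0}$ in $[0,1]$ are the simple zeros $\sigma_i$. For small $\varepsilon\ne0$, the function $A[\varepsilon a_{\rho(\varepsilon)}]$ therefore vanishes exactly at $t_1,\dots,t_N$. Theorem 2(a) finishes the proof. ∎
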